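\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\bL{\mathbf{L}}
\def\M{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\disc{\operatorname{disc}}
\def\rk{\operatorname{rk}}
\def\id{\operatorname{id}}
\def\Aut{\operatorname{Aut}}

\begin{document}

\title{Real Nonspecial Quartics via Local Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J10, 14J17, 11E12}
\keywords{$K3$-surface, singular quartic, real structure, spinor norm}

\begin{abstract}
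We give a short proof, with no machine computation, of a theorem of G\"une\c{s} Akta\c{s}: exactly two real equisingular families of nonspecial simple quartic surfaces have no real member. The proof does not use the deformation classification of quartics.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\mathbb{C}$, and real structures are understood as antiholomorphic involutions.

\subsection{Motivation and historical remarks}
A connected family of singular surfaces may be invariant under complex conjugation without having a real member. For quartics in $\mathbb{P}^3$ with simple singularities, the theory of periods of $K3$-surfaces \cite{Kulikov,PSS} turns this into a question about lattices, see Degtyarev and Itenberg~\cite{DI}.

For the closely related plane sextics, a family of this sort was discovered by Akyol and Degtyarev~\cite{AD}. G\"une\c{s} Akta\c{s} classified the families of nonspecial quartics in~\cite{GA1} and determined those containing real surfaces in~\cite{GA2}. The proof in~\cite{GA2} starts from the tables of~\cite{GA1} and continues with two computer searches. The first runs through the symmetric perturbations of $37$ maximizing types and leaves $100$ sets of singularities. The second looks for reflections for $95$ of them and rests on a detailed study of cyclic subgroups of finite quadratic forms. The recent paper~\cite{GA3} extends the result to special quartics, again by implementing these two searches in GAP.

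\subsection{Principal results}
Let $X$ be the minimal resolution of a quartic with simple singularities. The exceptional curves span a root lattice $S\subset H_2(X)$, which is identified with the set of singularities; its rank $\mu$ is at most $19$. The quartic is \emph{nonspecial} if $S\oplus\Z h$ is primitive in $H_2(X)$, where $h$, $h^2=4$, is the class of a plane section. The nonspecial quartics with a given $S$ form the stratum $\M_1(S)$. A connected component is \emph{real} if complex conjugation preserves it. A quartic is \emph{real} if it is invariant under a real structure on $\mathbb{P}^3$. (The results stay the same if one insists on a real equation, see Remark~\ref{standard}.) Put
\[
S_1=\bA_7\oplus\bA_6\oplus\bA_3\oplus\bA_2,\qquad
S_2=\bD_7\oplus\bA_6\oplus\bA_3\oplus\bA_2 .
\]
Our goal is a new proof of the following theorem.

\begin{theorem}[Theorem 1.1 in \cite{GA2}]\label{main}
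Each of $\M_1(S_1)$ and $\M_1(S_2)$ is a single real component without real surfaces. For any other $S$, every real component of $\M_1(S)$ contains a real surface.
\end{theorem}

The case $\mu=19$ is immediate (Corollary~\ref{maximizing}). The rest follows from the next statement, whose assertions about components were first obtained in~\cite{GA1} and are proved anew here.

\begin{theorem}\label{precise}
Let $\mu\le18$.
\begin{enumerate}
\item The strata $\M_1(S_1)$ and $\M_1(S_2)$ are nonempty and connected, and they contain no real surfaces.
\item The stratum $\M_1(S)$ has no real components if $S$ is one of
\[
3\bA_6,\quad \bD_6\oplus2\bA_6,\quad \bD_5\oplus2\bA_6\oplus\bA_1,\quad 2\bA_6\oplus2\bA_3,\quad 2\bA_7\oplus2\bA_2 .
\]
\item Any other nonempty stratum is connected and contains a real surface.
\end{enumerate}
\end{theorem}

As in~\cite{GA2}, the real structures come from reflections of the transcendental lattice, but we construct them one prime at a time. To each prime $p$ we attach the set $N_p\subset\Q_p^\times$ of the squares of vectors defining suitable $p$-adic reflections. Enough elements of $N_p$ can be read off the Dynkin graph. A positive integer common to all $N_p$ produces a real quartic, and the same sets, regarded as sets of spinor norms, prove connectedness. Typically each $N_p$ contains a whole coset of $\Z_p^\times$, and then both conclusions are automatic. The bound $\mu\le18$ leaves little room for this to fail, and the short lists of cases that remain are printed in full.

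\subsection{Contents of the paper}
The classical facts that we use are stated in \S\ref{S.lattices}, and \S\ref{S.quartics} translates the problem into arithmetic. In \S\ref{S.reflections} we introduce the sets $N_p$ and pass from local to global. In \S\ref{S.local} we find elements of $N_p$. Theorem~\ref{precise} is proved in \S\ref{S.proof}.

\section{Integral lattices}\label{S.lattices}

\subsection{Discriminant forms}
All lattices, over $\Z$ or $\Z_p$, are even and nondegenerate, and $\langle c_1,\dots,c_r\rangle$ is a diagonal lattice. We put $T_p=T\otimes\Z_p$ and denote by $\disc T=T^\vee/T$ the discriminant quadratic form; its $p$-primary part is $\disc T_p$. When working in $\Q_p$, we write $b\sim c$ if $b/c$ is a square. The Hilbert symbol is denoted by $(b,c)_p$.

\begin{theorem}[Nikulin {\cite[1.9.4, 1.9.5, 1.10.1]{Nikulin}}]\label{nikulin}\leavevmode
\begin{enumerate}
\item If $T$ and $T'$ have the same signature, then, for each $p$, the $p$-primary part of any isometry $\disc T\to\disc T'$ is induced by an isometry $T_p\to T'_p$.
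\item Let $M$ have signature $(1,18)$. Assume that $\disc M_p$ is cyclic for all odd $p$ and that $-\disc M_2$ is the discriminant of a $2$-adic lattice of rank $3$ and determinant $\pm\det M$. Then $-\disc M$ is the discriminant of a lattice of signature $(2,1)$.
\end{enumerate}
\end{theorem}

\subsection{Root lattices}\label{s.roots}
Root lattices are negative definite. Their irreducible summands are called \emph{components}, and $S\supset R$ means that $R$ is a sum of components of $S$. We put $\delta(R)=\lvert\det R\rvert$. For the lattices $R$ below, $-\disc R$ is cyclic of order $k=\delta(R)$, with a standard generator of square $c/k^2$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
R&\Z h&\bA_n&\bD_n,\ n\text{ odd}&\bE_6&\bE_7\\\hline
k&4&n+1&4&3&2\\
c&-4&n(n+1)&4n&12&6
\end{array}
\end{equation}
The lattice $\bE_8$ is unimodular. For any $n$, the form $-\disc\bD_n$ has order $4$ and is generated by classes $v,s$ with $2v=0$, $v^2=1$, $v\cdot s=\frac12$, $s^2=\frac n4$. A symmetry of the Dynkin graph acts on it by
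\begin{equation}\label{flip}
x\mapsto x+2(x\cdot v)v .
\end{equation}
With $v=h/2$, the same formula describes the action of $h\mapsto-h$. On the discriminant of any root lattice, $-\id$ is induced by a symmetry of the graph. The symmetries fixing the $\bE_8$ components act on the discriminant faithfully.

\subsection{Reflections and the spinor norm}
A vector $a$ with $a^2\ne0$ defines the reflection $t_a\colon x\mapsto x-2(x\cdot a)a/a^2$. The \emph{spinor norm} $\theta$ is the homomorphism from the orthogonal group to the group of square classes given by $\theta(t_a)=a^2$. A \emph{rotation} is an isometry of determinant $1$.

An \emph{orientation} of a lattice of signature $(2,*)$ is a continuous choice of orientations of the positive definite real planes. It is preserved by $-\id$, and it is reversed by $t_a$ if and only if $a^2>0$. Hence a rotation $g$ preserves it if and only if $\theta(g)>0$.

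Besides the theorems of Witt and Hasse--Minkowski and Hilbert reciprocity, we need the following facts.

\begin{theorem}[see {\cite[101:8, 104:4, 92:5]{OMeara}} and \cite{Zassenhaus}]\label{spinor}
Let $T$ be an indefinite lattice of rank at least $3$, and let $V=T\otimes\Q$ and $V_p=T\otimes\Q_p$.
\begin{enumerate}
\item The map $\theta\colon SO(V)\to\Q^\times/(\Q^\times)^2$ is onto.
\item \textup{(Strong approximation)} Its kernel is dense in the restricted product, over all primes $p$, of the kernels of $\theta$ on $SO(V_p)$.
\item If $p\nmid2\det T$, the spinor norm of a rotation of $T_p$ has even valuation.
\item If $u\in O(V_p)$ and $\det(1+u)\ne0$, then $\det u=1$ and $\theta(u)\sim\det\frac{1+u}2$.
\end{enumerate}
\end{theorem}

\section{Quartics and real structures}\label{S.quartics}

\subsection{The arithmetical reduction}
Fix $S$ and put $\cS=-\disc(S\oplus\Z h)$, with $p$-primary parts $\cS_p$. Let $G\subset\Aut\cS$ be the group induced by the symmetries of the Dynkin graph and by $h\mapsto-h$. It contains $-\id$.

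\begin{definition}
An \emph{$S$-lattice} is a lattice $T$ of signature $(2,19-\mu)$ together with an identification $\disc T=\cS$. An isometry between $S$-lattices is \emph{admissible} if the induced automorphism of $\cS$ lies in $G$.
\end{definition}

Thus, $\rk T=21-\mu$ and $\det T=(-1)^{\mu+1}4\delta(S)$.

\begin{theorem}[\emph{cf.} {\cite[Theorem 2.3.1]{DI}} and {\cite[Theorem 6.1]{AD}}]\label{reduction}
The components of $\M_1(S)$ are in bijection with the oriented $S$-lattices up to admissible orientation preserving isometry, and complex conjugation reverses the orientation. A component contains a real surface if and only if its lattice has an admissible orientation reversing involution.
\end{theorem}

\begin{proof}
By~\cite{DI}, the components correspond to the primitive embeddings of $S\oplus\Z h$ into the $K3$ lattice $\bL$, with the complement $T$ oriented, up to isometries preserving $h$, the set of simple roots of $S$, and the orientation. By Nikulin's gluing \cite[\S1.6]{Nikulin}, such an embedding amounts to an $S$-lattice, and an isometry of $S$-lattices extends as required if and only if it acts on $\cS$ as a symmetry of the graph. For an admissible $g$, one of $\pm g$ does so. This gives the bijection. Conjugation changes the signs of $h$ and of the simple roots and conjugates the period; hence it reverses the orientation. In particular, a real structure $c$ gives the required involution $-c_*|_T$.

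Conversely, let $g$ be such an involution. Changing its sign if necessary, we extend it to an involution of $\bL$ fixing $h$ and permuting the simple roots, see \S\ref{s.roots}. Both eigenlattices $T_\pm\subset T$ of $g$ have one positive square. Pick vectors $\omega_\pm\in T_\pm\otimes\mathbb{R}$ of square $1$ that are orthogonal to no nonzero vector of $T_\pm$. The $K3$-surface $X$ with period $\omega=\omega_++i\omega_-$ has N\'eron--Severi lattice $S\oplus\Z h$, and it can be marked so that $h$ is nef and the simple roots are effective. Then $|h|$ maps $X$ onto a quartic in the given component. The involution $-g$ sends $\omega$ to $-\bar\omega$ and an ample class to its negative. By the Torelli theorem, it is induced by a real structure on $X$, which acts on $|h|$ and hence on $\mathbb{P}^3$.
\end{proof}

\subsection{The maximizing case}
The following observation is made in~\cite{GA2}.

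\begin{corollary}\label{maximizing}
If $\mu=19$, every real component contains a real surface.
\end{corollary}

\begin{proof}
The lattice $T$ is positive definite of rank $2$, and an orientation reversing isometry of a Euclidean plane is an involution.
\end{proof}

\section{Real structures via local reflections}\label{S.reflections}

\subsection{The set-up}
From now on $\mu\le18$. We fix an $S$-lattice $T$ and put $V=T\otimes\Q$; this space is indefinite of dimension at least $3$. An isometry of $T_p$ is called \emph{admissible} if its action on $\cS_p$, extended identically to the other primary parts, lies in $G$.

\begin{definition}
For a prime $p$, let
\[
N_p=\{a^2\mid \text{$a\in V_p$, and $t_a$ is an admissible isometry of $T_p$}\}\subset\Q_p^\times .
\]
This set is a union of square classes, whose number is denoted by $\#N_p$. The prime $p$ is \emph{good} if $N_p\supset p^{e_p}\Z_p^\times$ for some $e_p\in\{0,1\}$, and \emph{bad} otherwise. An \emph{obstruction} is a squarefree integer $d\neq1$ such that, for each $p$, the symbol $(d,\,\cdot\,)_p$ is constant on $N_p$.
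\end{definition}

For $p$ odd, a unimodular $p$-adic lattice of rank at least $2$ represents all units. Hence $N_p\supset\Z_p^\times$ for $p\nmid\det T$. If $d$ is an obstruction and $p$ is good, then $(d,\,\cdot\,)_p$ is trivial on $\Z_p^\times$. In other words,
\begin{equation}\label{unramified}
p\nmid d\ \text{ if $p$ is odd and good},\qquad d\equiv1\bmod4\ \text{ if $2$ is good}.
\end{equation}

\subsection{Existence}
The next argument adapts the classical proof that a number represented locally is represented by some lattice in the genus. For $a^2=2$, a local criterion is also given in \cite[\S2.2]{Degtyarev}.

\begin{proposition}\label{existence}
If an integer $m>0$ lies in all $N_p$, then some $S$-lattice has an admissible orientation reversing reflection.
\end{proposition}

\begin{proof}
Choose $a_p\in V_p$ with $a_p^2=m$ and $t_{a_p}$ admissible. By Hasse--Minkowski, there is $a\in V$ with $a^2=m$. For almost all $p$ we have $p\nmid m\det T$ and $a\in T_p$, so we may take $a_p=a$. By Witt's theorem, there are $g_p\in O(V_p)$, almost all equal to $\id$, with $g_pa_p=a$. Let $T'\subset V$ be the lattice with $T'_p=g_pT_p$, and identify $\disc T'$ with $\cS$ by means of the $g_p$. Then $t_a=g_pt_{a_p}g_p^{-1}$ preserves $T'$ and acts on each $\cS_p$ as $t_{a_p}$ does.
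\end{proof}

\subsection{Uniqueness}
What follows is the standard spinor genus argument. It is the easy part of the theory of Miranda and Morrison~\cite{MM}, which is applied to strata in \cite{AD,GA1,Shimada}; we do not need their computation of the local spinor norm groups.

\begin{proposition}\label{uniqueness}
Assume that all $N_p$ are nonempty. If there is no positive obstruction, any two $S$-lattices are admissibly isometric. If there is no obstruction at all, $\M_1(S)$ is connected.
\end{proposition}

\begin{proof}
Let $K_p\subset SO(V_p)$ be the open subgroup of admissible rotations of $T_p$. Then $\theta(K_p)\supset N_pN_p$. In the group $J$ of finite ideles of $\Q$, consider the open subgroup $H=\{x\mid x_p\in\theta(K_p)\text{ for all }p\}$, which contains all squares. The quadratic characters of $J/\Q_{>0}\cong\prod_p\Z_p^\times$ are $\chi_d=\prod_p(d,\,\cdot\,)_p$ with $d$ squarefree, and $\chi_d(-1)$ is the sign of $d$. If $d\ne1$ and $\chi_d$ is trivial on $H$, then $d$ is an obstruction. Hence $J=\Q^\times H$ under the first hypothesis, and $J=\Q_{>0}H$ under the second.

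Orient $T$ and let $T'$ be another oriented $S$-lattice. By Theorem~\ref{nikulin}(1) and Hasse--Minkowski, we may assume that $T'\subset V$, with the same orientation, and choose isometries $g_p\colon T_p\to T_p'$ identical on $\cS_p$, almost all equal to $\id$. Composing them with admissible reflections, we make all $g_p$ rotations. By the previous paragraph and Theorem~\ref{spinor}(1), there are $g\in SO(V)$ and $k_p\in K_p$ such that $\theta(g^{-1}g_pk_p)=1$ for all $p$. Strong approximation gives $f\in SO(V)$ with $\theta(f)=1$ and $f\in g^{-1}g_pK_p$ for all $p$. Then $gf$ is an admissible isometry $T\to T'$. Under the second hypothesis we can take $\theta(g)>0$, and $gf$ preserves the orientation.
\end{proof}

\begin{corollary}\label{criterion}
If an integer $m>0$ lies in all $N_p$ and there is no positive obstruction, then $\M_1(S)$ is connected and contains a real surface. This is the case whenever all primes are good.
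\end{corollary}

\begin{proof}
There is a single $S$-lattice, and it has an admissible orientation reversing reflection, so Theorem~\ref{reduction} applies. If all primes are good, take $m=\prod_{p\mid\det T}p^{e_p}$ and use~\eqref{unramified}.
\end{proof}

\section{The sets $N_p$}\label{S.local}

\subsection{Four kinds of reflections}
Let $\ell_p$ be the minimal number of generators of the $p$-primary part of $\disc S$.

\begin{lemma}\label{blocks}
The lattice $T_p$ is the orthogonal sum of a unimodular lattice $T_p^0$ and of blocks, one for each summand $R$ \textup(a component of $S$, or $\Z h$\textup) with $p\mid\delta(R)$. The block of $R$ carries the $p$-primary part of $-\disc R\subset\cS$.
\begin{enumerate}
\item For $R$ as in~\eqref{table}, the block is spanned by a vector $y$ such that $y/k$ represents the standard generator. One has $y^2=c$, unless $p=2$ and $k\equiv2\bmod4$, in which case $y^2\equiv2\bmod4$.
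\item For $R=\bD_n$ with $n$ even, the block is spanned by $2\xi,2\sigma$, where $\xi,\sigma$ represent $v,s$. If $4\mid n$, its determinant is $\sim4(n-1)$. Otherwise it has an orthogonal basis with both squares $\equiv2\bmod 4$.
\end{enumerate}
One has $\rk T_p^0=21-\mu-\ell_p$ for $p$ odd, and $\rk T_2^0=20-\mu-\ell_2$. In particular, $\mu+\ell_2\le20$.
\end{lemma}

\begin{proof}
We split the blocks off one by one. In case (1), lift the generator to the dual lattice and let $y$ be $k$ times the lift. Then $y\cdot T_p\subset k\Z_p$ and $y^2\equiv c\bmod2k^2$. Since $c/k$ is a unit, $\Z_py$ is an orthogonal summand. Apart from the stated exception, $y^2/c\in1+2k\Z_p$ is the square of an element of $1+k\Z_p$, by which we divide $y$.

In case (2), the vectors $2\xi,2\sigma$ have even products with $T_2$, and
\[
(2\xi)^2\equiv4\bmod8,\qquad 2\xi\cdot2\sigma\equiv2\bmod4,\qquad(2\sigma)^2\equiv n\bmod8 .
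\]
Their Gram matrix is twice a unimodular one, so they span an orthogonal summand. The other assertions follow from these congruences.
\end{proof}

Let $y_0\in T_2$, $y_0^2=-4$, span the block of $\Z h$, and let $W=y_0^\perp\subset T_2$. In view of \S\ref{s.roots}, the following vectors $a$ define admissible reflections of $T_p$.
\begin{itemize}
\item[(R1)] Any $a\in T_p$ with $a^2\in2\Z_p^\times$. The action on $\cS_p$ is trivial.
\item[(R2)] The vector $y$ of a component with $k=p^i$ or $2p^i$, where $p$ is odd. The reflection acts as $-\id$ on the discriminant of this component. Thus, $c\in N_p$.
\item[(R3)] The difference $y-y'$ for two equal components as in~\eqref{table} with $k=p^i>2$. The reflection transposes them. Thus, $2c\in N_p$.
\item[(R4)] For $p=2$, any $a\in T_2^\vee$ representing the class $v$ of $\Z h$ or of a component $\bD_n$. Here $a^2$ is a unit and $2a\in T_2$, so $t_a$ preserves $T_2$ and acts on $\cS_2$ by~\eqref{flip}.
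\end{itemize}
Taking $a=\frac12y_0+z$ in (R4), we obtain
\begin{equation}\label{shift}
z^2-1\in N_2\quad\text{for all $z\in W$}.
\end{equation}

\subsection{Odd primes}
By (R1), $N_p$ contains a unit if $T_p^0\ne0$, and it contains all units if $\rk T_p^0\ge2$. Thus,
\begin{equation}\label{units}
N_p\supset\Z_p^\times\quad\text{unless}\quad\ell_p\ge20-\mu\ge2 .
\end{equation}

\begin{lemma}\label{oddprimes}\leavevmode
\begin{enumerate}
\item For $p\ge7$, one has $N_p\supset\Z_p^\times$ unless $p=7$, $\mu=18$, and $S\supset2\bA_6$.
\item If $5$ is bad, then $S=2\bA_9$ or $\bA_{14}\oplus\bA_4$, and $\#N_5\ge2$.
\item If $S\supset2\bA_2$ or $2\bE_6$, then $N_3\supset3\Z_3^\times$.
\item If $3$ is bad, then $\#N_3\ge2$. Moreover, either $S\supset2\bA_5$, or $\mu=18$ and the components with $3\mid\delta$ form one of the pairs
\begin{gather*}
\bA_8\oplus\bA_2,\quad\bA_{11}\oplus\bA_2,\quad\bA_{14}\oplus\bA_2,\quad\bE_6\oplus\bA_8,\quad\bE_6\oplus\bA_{11},\\
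\bE_6\oplus\bA_5,\quad\bA_8\oplus\bA_5,\quad\bA_{11}\oplus\bA_5 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from~\eqref{units} and $(p-1)\ell_p\le\mu$.

Recall that $2$ is a nonresidue modulo $3$ and $5$. By (R2) and (R3), the pairs $2\bA_4$ and $\bA_9\oplus\bA_4$ give $20,40\in N_5$ and $90,20\in N_5$, respectively, making $5$ good. Only the two sets in (2) remain. For them $T_5^0\ne0$, so $N_5$ contains a unit, as well as $90$ or $20$.

Similarly, each of the following pairs makes $3$ good, and this includes (3):
\[
\begin{array}{c|ccccc}
\text{pair}&2\bA_2&2\bE_6&2\bA_8&\bA_5\oplus\bA_2&\bE_6\oplus\bA_2\\\hline
\text{elements of }N_3&6,\,12&12,\,24&72,\,144&30,\,6&12,\,6
\end{array}
\]
Let $3$ be bad, so that $\ell_3\ge2$ and these pairs are absent. If $S\not\supset2\bA_5$, the bound $\mu\le18$ leaves only the pairs listed in (4), and $\mu=18$ by~\eqref{units}. In all cases $S$ has a component $\bA_2$, $\bA_5$, or $\bE_6$, so $N_3$ has an element of odd valuation. If $T_3^0\neq0$, it also contains a unit. If $T^0_3=0$, then $\ell_3=3$, $\mu=18$, and $S\supset2\bA_5$. Since $\ell_2\le2$ and $S\not\supset\bA_2$, this forces $S=\bA_8\oplus2\bA_5$, and $72\in N_3$ has even valuation.
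\end{proof}

\subsection{The prime $2$}
Call $S$ \emph{even} if $\mu+\ell_2=20$ and $S$ has no component $\bA_{4i+1}$, $\bD_{4i+2}$, or $\bE_7$. Otherwise, call it \emph{odd}.

\begin{lemma}\label{oddsets}
Let $S\ne\bA_{15}\oplus\bA_2\oplus\bA_1$ be odd. Then $2$ is good. More precisely, either
\begin{enumerate}
\item $N_2$ contains at least seven of the eight square classes, or
\item $N_2\supset2\Z_2^\times$, $S\supset\bA_7$, and $S\not\supset2\bA_5$.
\end{enumerate}
If $\mu+\ell_2<20$, or if $S$ has two components with $\delta\equiv2\bmod4$, then \textup{(1)} holds and $N_2\supset2\Z_2^\times$.
\end{lemma}

\begin{proof}
We first find orthogonal $x,x'\in W$ with $x^2\in2\Z_2^\times$ and $x'^2\in2^j\Z_2^\times$, $j\le3$. A nonzero even unimodular $2$-adic lattice contains $\langle2,-2\rangle$ or $\langle2,6\rangle$. So, by Lemma~\ref{blocks}, we get $j=1$ under the hypothesis of the last assertion, and also if $S\supset\bD_{4i+2}$. Otherwise $\ell_2=20-\mu\ge2$, exactly one component has $\delta\equiv2\bmod4$, and some component has $4\mid\delta$. A component with $\delta\equiv4\bmod8$ gives $j=2$, and $\bA_7$ gives $j=3$. The only other option, $\bA_{15}$, leads to the excluded set.

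Apply (R1) to the vectors $x$, $x+y_0$, $x+z$, $x+y_0+z$, where $z=2x'$ if $j=1$ and $z=x'$ otherwise. Their squares take four values modulo $16$ if $j=1,3$, and three values if $j=2$. This gives, respectively, four and three square classes in $2\Z_2^\times$. Next, the squares of $0$, $x$, $x'$, $x+x'$ take three values modulo $8$ if $j=1$, and four if $j=2$. By~\eqref{shift}, we get as many classes of units. Thus, $j\le2$ gives (1), and $j=3$ gives (2).
\end{proof}

Now let $S$ be even. Write $S=S'\oplus S''$, where $S'$ consists of the components with $\delta$ even; the components of $S''$ are of types $\bA_{2i}$, $\bE_6$, $\bE_8$. Since $T_2^0=0$, comparing $\det T=\pm4\delta(S)$ with the determinants of the blocks yields
\begin{equation}\label{congruence}
\prod_{R}\nu(R)\equiv\pm\delta(S'')\bmod8,
\end{equation}
where $R$ runs over the components of $S'$ and $\nu(R)$ is the largest odd integer not exceeding $\rk R$. Call an even set \emph{tight} if it has no component $\bD_n$ with $n\equiv0,1\bmod4$.

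\begin{lemma}\label{evensets}
Let $S\ne2\bA_7\oplus2\bA_2$ be even. Then $-1,3\in N_2$. If $S$ is not tight, then $N_2\supset\Z_2^\times$. If $S$ is tight, then $\rk S''\le12$, and either $S\supset2\bA_2$, or $S\supset2\bE_6$, or $S$ is one of $S_1$, $S_2$, $2\bA_6\oplus2\bA_3$, or
\begin{equation}\label{three}
\bA_6\oplus3\bA_3\oplus\bA_2,\quad\bA_{10}\oplus2\bA_3\oplus\bA_2,\quad\bA_6\oplus\bA_4\oplus2\bA_3\oplus\bA_2 .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\ell_2=20-\mu\ge2$. If no component has $\delta\equiv4\bmod8$, then $S'=2\bA_7$, and $S''=2\bA_2$ by~\eqref{congruence}. As this set is excluded, $W$ has a vector of square $4\bmod8$, and $-1,3\in N_2$ by~\eqref{shift}.

If $S\supset\bD_n$ with $n\equiv0,1\bmod4$, the class $v$ has a representative $\xi\in W^\vee$ with $\xi^2\equiv1\bmod4$. Indeed, for $n$ odd take $\xi=y/2$, and for $4\mid n$ replace $\xi$ with $\xi+2\sigma$ if necessary. Applying (R4) to $\xi$ and $\xi+y_0$, we get $1,5\in N_2$.

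If $S$ is tight, $S'$ has $\ell_2$ components, of ranks $4j_i-1$. Hence $\rk S''=20-4j$, where $j=\sum j_i\ge2$, and~\eqref{congruence} reads $\delta(S'')\equiv\pm3^j\bmod8$. Here are all candidates for $S''$ containing neither $2\bA_2$ nor $2\bE_6$, with $\delta(S'')$ in parentheses:
\[
\begin{array}{c|l}
j=5&0\ (1)\\
j=4&\bA_4\ (5)\\
j=3&\bE_8\ (1),\ \ \bA_8\ (9),\ \ \bE_6\oplus\bA_2\ (9),\ \ 2\bA_4\ (25),\ \ \underline{\bA_6\oplus\bA_2}\ (21)\\
j=2&\bA_{12}\ (13),\ \ \bE_8\oplus\bA_4\ (5),\ \ \bA_8\oplus\bA_4\ (45),\ \ \bE_6\oplus\bA_6\ (21),\\
&\bE_6\oplus\bA_4\oplus\bA_2\ (45),\ \ 3\bA_4\ (125),\\
&\underline{2\bA_6}\ (49),\ \ \underline{\bA_{10}\oplus\bA_2}\ (33),\ \ \underline{\bA_6\oplus\bA_4\oplus\bA_2}\ (105)
\end{array}
\]
Only the underlined ones satisfy the congruence. Finally, $S'=2\bA_3$ if $j=2$, and $S'$ is one of $3\bA_3$, $\bA_7\oplus\bA_3$, $\bD_7\oplus\bA_3$ if $j=3$.
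\end{proof}

\section{Proof of Theorem~\ref{precise}}\label{S.proof}

\subsection{The strata with real surfaces}\label{s.real}
Let $S$ be none of the seven sets in Theorem~\ref{precise}(1),~(2). By Corollary~\ref{criterion}, it suffices to find a positive integer $m$ lying in all $N_p$ and to rule out positive obstructions. We use~\eqref{unramified} and~\eqref{units} without further reference. In each case below, the previous ones are assumed not to occur.

\subsubsection{The case $S=\bA_{15}\oplus\bA_2\oplus\bA_1$}
Here $T_2=\langle-4,240,x^2\rangle$ and $\det T=-384$, whence $x^2\equiv10\bmod16$. By (R1) and~\eqref{shift}, we have $10,1\in N_2$. Take $m=1$. The only candidate for a positive obstruction is $2$, and it is ruled out by $(2,10)_2=-1$.

\subsubsection{The case of a tight set}
By Lemmas~\ref{evensets} and~\ref{oddprimes}, all odd primes are good, and $N_p\supset\Z_p^\times$ for $p\ge7$. Since $-1,3\in N_2$ and $(2,-1)_2\ne(2,3)_2$, there is no positive obstruction. If $S\supset2\bA_2$ or $2\bE_6$, take $m=3\cdot5^{e_5}$. For the three sets~\eqref{three}, take $m=6$: we have $24\in N_2$ by (R3) and $6\in N_3$ by (R2).

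From now on, $2$ is good by Lemmas~\ref{oddsets} and~\ref{evensets}.

\subsubsection{The case $S=2\bA_6\oplus R$ with $\rk R=6$}
Since $\ell_2\le2$, eight lattices $R$ remain:
\begin{gather*}
\bE_6,\quad\bA_5\oplus\bA_1,\quad\bD_4\oplus\bA_2,\quad\bA_4\oplus2\bA_1,\quad\bA_3\oplus\bA_2\oplus\bA_1;\\
\bA_4\oplus\bA_2,\quad3\bA_2,\quad2\bA_2\oplus2\bA_1 .
\end{gather*}
All primes other than $7$ are good, so the only possible obstruction is $-7$. We have $T_7=\langle u,42,42\rangle$ with $u\sim-\delta(R)$. In the first row, $\delta(R)=3,12,12,20,24$, so $u$ is a square and $1,2\in N_7$. Take $m=2^{e_2}$. In the second row, take $m=42$. It lies in $N_2$ by the last assertion of Lemma~\ref{oddsets}, and in $N_7$ and $N_3$ by (R2), as $42\sim6$ in $\Q_3$.

From now on, $N_p\supset\Z_p^\times$ for all $p\ge7$.

\subsubsection{The remaining sets}
If $3$ and $5$ are good, then all primes are good and we are done. Otherwise, let $p\in\{3,5\}$ be bad. The other prime $q\in\{3,5\}$ is good, because the two sets in Lemma~\ref{oddprimes}(2) have $\ell_3\le1$. The only possible obstruction is $-3$ if $p=3$, and $5$ if $p=5$.

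Suppose that Lemma~\ref{oddsets}(1) applies, as it always does for $p=5$. Then $(5,\,\cdot\,)_2$ is not constant on $N_2$. The four numbers
\[
q^{e_q},\quad2q^{e_q},\quad pq^{e_q},\quad2pq^{e_q}
\]
represent all square classes of $\Q_p$ and four distinct square classes of $\Q_2$. At least two of them lie in $N_p$, by Lemma~\ref{oddprimes}, and at least three lie in $N_2$. So one lies in both, and we take it for $m$.

Otherwise $p=3$, and $S$ is even or as in Lemma~\ref{oddsets}(2). Then $S\not\supset2\bA_5$, so $\mu=18$ and the components with $3\mid\delta$ form one of the pairs in Lemma~\ref{oddprimes}(4).

If $S$ is as in Lemma~\ref{oddsets}(2), this pair has rank at most $11$, and we take $m=2$. Indeed, either $S=\bA_8\oplus\bA_7\oplus\bA_2\oplus\bA_1$ and $2\sim72\in N_3$, or $S=\bE_6\oplus\bA_7\oplus\bA_5$ and $T_3=\langle u,12,30\rangle$ with $u\sim-576/360\sim2$.

If $S$ is even, it has $\ell_2=2$ and no component $\bA_1$ or $\bA_5$. Hence it is one of
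\begin{gather*}
\bD_8\oplus\bA_8\oplus\bA_2,\quad\bD_5\oplus\bA_8\oplus\bA_3\oplus\bA_2,\quad\bD_4\oplus\bA_8\oplus\bA_4\oplus\bA_2,\\
\bD_5\oplus\bA_{11}\oplus\bA_2,\quad\bE_6\oplus\bD_4\oplus\bA_8 .
\end{gather*}
The first four violate~\eqref{congruence}. For the last one, $3\in N_2$ and $12\in N_3$, and we take $m=3$. This proves Theorem~\ref{precise}(3).\qed

\begin{remark}\label{standard}
The real quartics obtained have real points, so they are given by real equations in suitable coordinates. Indeed, suppose that the real structure $c$ has no fixed points. Then the singular points form conjugate pairs, $S=2R$, and the Lefschetz number of $c$ vanishes. Since $\pm c_*|_T$ is a reflection, this number is $1\pm(19-\mu)$. Hence $\rk R=9$, and $c$ transposes two components with $\delta$ even. However, the $2$-adic reflections used above are of types (R1) and (R4), which transpose no components, except for the sets~\eqref{three}, which are not of the form $2R$.
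\end{remark}

\subsection{The sets $S_1$ and $S_2$}
For the seven sets that remain, $\rk T=3$ and each component has $\delta$ a prime power. Hence an admissible isometry of $T$ is admissible on each $T_p$.

For $S_1$ and $S_2$, the form $\cS_2$ is the discriminant of the $2$-adic lattice
\begin{equation}\label{T2}
\langle-4,12,56\rangle\quad\text{or}\quad\langle-4,12,28\rangle,
\end{equation}
respectively, whose determinant is $-4\delta(S)$. By Theorem~\ref{nikulin}(2), the strata are nonempty. All odd primes are good, so an obstruction could only be $-1$ or $\pm2$. We have $1,6\in N_3$ with $(-1,6)_3=-1$, and $-1,3\in N_2$ with $(\pm2,-3)_2=-1$. Thus, there is no obstruction, and the strata are connected by Proposition~\ref{uniqueness}.

Suppose that $T$ has an admissible orientation reversing involution $g$. Since $\rk T=3$, one of $\pm g$ is a reflection $t_a$ (\emph{cf.}~\cite{GA2}), and $a^2>0$. Let $m$ be the squarefree part of $a^2$.

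For $p$ odd, $T_p$ is the orthogonal sum of the eigenlattices of $t_a$. If $p\mid m$, the rank one eigenlattice has a nontrivial discriminant, which must be all of $\cS_p\cong\Z/p$. So either $p=3$ and $m\sim6$ in $\Q_3$, or $p=7$ and $m\sim42$ in $\Q_7$. This leaves
\begin{equation}\label{four}
m\in\{1,2,6,42\}.
\end{equation}

By Lemma~\ref{blocks}, $T_2$ is the lattice~\eqref{T2}. Let $y_i$ be its basis and $k_i\in\{4,8\}$ the corresponding orders. Admissibility means that $t_ay_i=\pm y_i+k_ix_i$ with $x_i\in T_2$. Since $\det t_a=-1\not\equiv1\bmod4$, the sign is negative for some $i$. Then the vector
\[
b=\tfrac12(y_i-t_ay_i)=y_i-\tfrac12k_ix_i
\]
is proportional to $a$. As $k_i\mid x_i\cdot y_i$ and $4\mid x_i^2$, we have $b^2\equiv y_i^2\bmod k_i^2$. Hence $m\equiv3\bmod4$ if $k_i=4$, and $m\equiv14\bmod16$ if $k_i=8$. This contradicts~\eqref{four} and proves Theorem~\ref{precise}(1).\qed

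\subsection{The strata without real components}
Let $S$ be as in Theorem~\ref{precise}(2). Put $p=7$ for the first four sets and $p=2$ for the last one. By Lemma~\ref{blocks} and the value of $\det T$, the lattice $T_p$ has an orthogonal basis $y_0,y_1,y_2$ in which
\[
T_7=\langle42,42,42\rangle,\quad T_7=\langle-1,42,42\rangle,\quad\text{or}\quad T_2=\langle-4,56,56\rangle .
\]
We must show that any admissible $g\in O(T)$ preserves the orientation. Replacing $g$ with $-g$ if necessary, assume that it is a rotation. By Hilbert reciprocity, to get $\theta(g)>0$ it suffices to check that $(-p,\theta(g))_q=1$ for all primes $q$. For $q\nmid\det T$ this follows from Theorem~\ref{spinor}(3). The only prime $q\ne p$ dividing $\det T$ is $2$ if $p=7$, and $3$ if $p=2$; in both cases $-p$ is a square in $\Q_q$.

It remains to take $q=p$. By admissibility, we can write $g=su$ on $T_p$, where $u$ acts trivially on $\cS_p$ and $s$ is a product of reflections in the vectors $y_i$ and in the differences $y_i-y_j$ with $y_i^2=y_j^2$. If $p=7$, we can also assume, using $t_{y_0}$ in the case $y_0^2=-1$, that $u$ acts trivially on $T_7/7T_7^\vee$. We claim that $\det\frac{1+u}2$ is the square of a unit.

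If $p=7$, then $u$ is unipotent on $T_7^\vee/7T_7^\vee$, so this determinant is $1\bmod7$.

If $p=2$, then $uy_i=y_i+k_ix_i$ with $x_i\in T_2$ and $(k_0,k_1,k_2)=(4,8,8)$. Let $c_i$ be the coefficient of $y_i$ in $x_i$. The equality $(uy_i)^2=y_i^2$ shows that $c_i$ is a unit times $x_i^2/2$. Since $4\mid x_i^2$, all $c_i$ are even. This in turn gives $8\mid x_0^2$, and so $4\mid c_0$. Hence the diagonal entries $1+k_ic_i/2$ of $\frac{1+u}2$ are $1\bmod8$. The other entries of its three columns are divisible by $2$, $4$, and $4$, respectively. Therefore, the determinant is $1\bmod8$, and the claim follows.

By Theorem~\ref{spinor}(4), $u$ is a rotation with trivial spinor norm. Thus, $\theta(g)\sim\theta(s)$, and the number of reflections in $s$ is even. Each of them has spinor norm $\sim-1$ or $\sim-p$, and $(-p,-p)_p=(-p,-1)_p=-1$. Hence $(-p,\theta(g))_p=1$. This proves Theorem~\ref{precise}(2) and, together with Corollary~\ref{maximizing}, completes the proof of Theorem~\ref{main}.\qed

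\end{document}
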